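# Complete Projection onto Synchronized Products of Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A synchronized product is a family of finite automata that move together on shared letters and accept by a global condition. Its languages are the finite unions of products of regular languages. Whether one can decide that a regular language has this form is an open problem, posed already for two processes by Berstel, Boasson and Latteux in 2005. We settle it for every architecture. For acyclic architectures, which include all those with two processes, the problem is decidable in polynomial time. As in a recent approach to session type projection, we build one canonical candidate by a refined subset construction and check two local conditions on the specification. For every cyclic architecture the problem is undecidable, even over a fixed alphabet. In particular, it is undecidable for three processes.

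## 1 Introduction

A basic model of a distributed system consists of one finite automaton per process. Each process reads its own alphabet, and a letter in several alphabets is executed jointly. Processes learn nothing about each other beyond the letters they share. A word is accepted if the tuple of states it reaches lies in a given set. These *synchronized products*, also called loosely cooperating automata, go back to Duboc [13] and Zielonka [26]. They accept exactly the finite unions of products of regular languages.

The *implementability problem* asks whether a regular language is accepted by a synchronized product over given local alphabets. If each process must accept on its own, the language must be a single product. It then suffices to compare the language with the product of its projections [8, 21]. With global acceptance, the projections lose too much information, and there is no evident bound on the number of products needed.

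Berstel, Boasson and Latteux [7] studied the case of two processes. They showed that one can decide, for a given $k$, whether $k$ products suffice. They left open whether one can decide that some finite number suffices. To our knowledge the question has remained open, for two processes and in general.

Li, Stutz, Wies and Zufferey [16] solved a different implementability problem, for multiparty session types over FIFO channels. Their key idea is to avoid searching for an implementation. They obtain a canonical candidate by erasure and subset construction, and show that it works whenever anything does. They then characterize its success by local conditions on global states that a participant cannot tell apart. We cast our decidability result for synchronized products in a similar form.

**Contributions.** We classify all architectures, where an architecture records which processes see which kinds of letters.

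- For acyclic architectures, implementability of a language given by a DFA is decidable in polynomial time (Theorem 8.1), and an implementation can be constructed when one exists. This answers the question of [7].
- For every cyclic architecture, implementability is undecidable (Theorem 9.1). So is the question whether two products suffice.
- For every cyclic architecture, the variant for products of transition systems with several initial states (cf. [8, 21, 23]) is also undecidable (Corollary 9.5).

## 2 Motivation and Overview

**Why subsets are not enough.** Consider two processes with alphabets $\{a,b\}$ and $\{a,c\}$.

*Example 2.1 (Parity).* Let $L_{\mathit{par}}$ contain the words in which the numbers of $b$'s and $c$'s have equal parity. It is implementable: each process counts its private letter modulo 2, and the acceptance condition compares the counters. The minimal DFA has two states, $0$ and $1$. Whatever a process has observed, both states are possible. The subset construction therefore stays in $\{0,1\}$ forever, and no acceptance condition can repair it. ◀

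**From subsets to tables.** The subset forgets how the possible states depend on the partner's behavior. We retain this dependence in a *table*. Rows are behaviors of the first process, columns are behaviors of the second, and entries are states of the DFA. Equal rows are merged, as are equal columns. Both processes can compute the table from the shared letters, and each also tracks its own row or column. For $L_{\mathit{par}}$ the table is always $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

If private letters of different processes commute in the DFA, this candidate accepts the right language. However, it may have infinitely many states.

*Example 2.2 (Race).* Let $L_{\mathit{race}}$ contain the words that have $bac$ as a subsequence. Swapping adjacent letters $b$ and $c$ does not affect membership. The local words $a^i b\,a^{n-i}$ and $a^j c\,a^{n-j}$ combine to a word of $L_{\mathit{race}}$ exactly when $i<j$. The first process must thus remember the round in which it executed $b$, and no finite implementation exists. ◀

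We show that every unbounded family of tables has a cause of this kind: one process privately switches from one loop to another, and the time of the switch matters.

**More than two processes.** An acyclic architecture can be split along the edges of a tree, and it suffices to treat each split as a two-process problem. This fails for three processes that communicate pairwise, since any two of them together see everything. There, one process can check that the others' inputs are consecutive configurations of a Turing machine. We use this to prove undecidability.

**Overview.** After the definitions in §3, we give the construction in §4 and the conditions in §5. We prove the conditions sufficient in §6 and necessary in §7, and analyze their cost in §8. Cyclic architectures are treated in §9. We discuss consequences in §10 and earlier work in §11. The appendices contain all proofs not given in the main text.

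## 3 Preliminaries

*Words and automata.* For an alphabet $\Delta$, the projection $\pi_\Delta$ erases all letters outside $\Delta$. DFAs are complete, and $q\cdot w$ is the state reached from $q$ on $w$. The specification is a regular language $L\subseteq\Sigma^*$. Its minimal DFA $G$ has states $Q$, initial state $q_0$ and final states $F$.

*Architectures.* An *architecture* consists of a finite nonempty set $\mathcal P$ of processes, a finite set of channels, and a relation stating which processes *see* which channels. Every channel is seen by some process. Channels are synchronous, and a channel seen by only one process carries private actions.

A *distributed alphabet* over the architecture is a finite alphabet $\Sigma$ with one channel assigned to each letter. A channel may carry no letters. We write $\Sigma_p$ for the letters on channels seen by $p$, and $\pi_p$ for $\pi_{\Sigma_p}$.

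A *join tree* is a tree on $\mathcal P$ in which, for each channel, the processes that see it form a connected subtree. An architecture is *acyclic* if it has a join tree, and *cyclic* otherwise.

*Synchronized products.* The *product* of languages $K_p\subseteq\Sigma_p^*$ is
$$\{w\in\Sigma^*\mid \pi_p(w)\in K_p\text{ for all }p\in\mathcal P\}.$$
Unless stated otherwise, the factors $K_p$ are regular. A *synchronized product* consists of a DFA $A_p$ over $\Sigma_p$ for each $p$, together with a set of accepting tuples of states. It accepts $w$ if the tuple of states reached on the words $\pi_p(w)$ is accepting.

**Definition 3.1 (Implementability).** $L$ is *implementable* if some synchronized product accepts exactly $L$.

Equivalently, $L$ is a finite union of products. Each accepting tuple contributes one product. Conversely, $A_p$ can run DFAs for all the $p$-factors of a finite union in parallel. It follows that nondeterminism and sets of initial tuples add no expressive power.

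*Cuts.* A *cut* is a pair $(\Sigma_1,\Sigma_2)$ with union $\Sigma$, regarded as a distributed alphabet for two processes. Deleting an edge of a join tree splits $\mathcal P$ into two groups. The unions of their alphabets, in an arbitrary fixed order, form the *cut of that edge*.

For a cut, put $A=\Sigma_1\cap\Sigma_2$, $B=\Sigma_1\setminus A$ and $C=\Sigma_2\setminus A$. The *shared part* of a word is its projection onto $A$. Two words *match* if they have the same shared part. If $u\in\Sigma_1^*$ and $v\in\Sigma_2^*$ match, the set $u\|v$ of words with projections $u$ and $v$ is nonempty. Its members differ only by swaps of adjacent letters from $B$ and $C$.

*Two known results.* The *channel graph* of an architecture joins two channels if some process sees both.

**Theorem 3.2 (Beeri, Fagin, Maier and Yannakakis [4]).** An architecture is acyclic iff its channel graph has no chordless cycle of length at least four and every clique of that graph is seen entirely by some process.

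An NFA is *trim* if every state lies on an accepting run.

**Theorem 3.3 (Weber and Seidl [25]; see also [20]).** In a trim NFA without $\varepsilon$-transitions, the number of accepting runs per word is unbounded iff there are states $d\ne d'$ and a word that labels paths from $d$ to $d$, from $d$ to $d'$, and from $d'$ to $d'$.

## 4 Synthesizing Implementations

We first construct machines for one cut and then combine the cuts of a join tree. The construction relies on the usual commutation property.

**Definition 4.1 (Diamond Validity).** A cut satisfies *Diamond Validity* if $q\cdot bc=q\cdot cb$ for all $q\in Q$, $b\in B$ and $c\in C$.

Under this condition, all words of $u\|v$ lead from $q$ to the same state, written $q\cdot(u\|v)$. For matching $u,u'\in\Sigma_1^*$, we write $u\equiv u'$ if
$$q_0\cdot(u\|v)=q_0\cdot(u'\|v)\quad\text{for every }v\in\Sigma_2^*\text{ that matches them.}$$

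Let $M_B$ and $M_C$ be the finite monoids of transformations of $Q$ induced by $B^*$ and $C^*$. They act on the right, and we fix a total order on each.

For a finite matrix $S$ over $Q$, the *table* $\operatorname{tab}(S)$ is obtained in two steps. First form the matrix with rows $(i,f)$, columns $(j,g)$ and entries $S[i,j]\cdot f\cdot g$, where $f\in M_B$ and $g\in M_C$. Then delete repeated rows and columns, keeping the lexicographically first copies, and renumber. We write $[i,f]$ for the row that represents $(i,f)$, and $[j,g]$ for the column that represents $(j,g)$. Letters act entrywise on matrices, rows and columns.

**Definition 4.2 (Table Construction).** For $\sigma\in A^*$ and $a\in A$, let
$$T_\varepsilon=\operatorname{tab}\big((q_0)\big),\qquad T_{\sigma a}=\operatorname{tab}(T_\sigma\cdot a).$$
The states of the machine $\mathscr T_1$ over $\Sigma_1$ are the pairs of a table and a row that are reachable by the following rules.

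- The initial state is $(T_\varepsilon,[1,\mathrm{id}])$.
- A letter $a\in A$ leads from $(T,i)$ to $(\operatorname{tab}(T\cdot a),[i,\mathrm{id}])$.
- A letter $b\in B$ leads from $(T,i)$ to $(T,i')$ if applying $b$ to row $i$ gives row $i'$.

The machine $\mathscr T_2$ over $\Sigma_2$ is defined likewise, with columns and $C$. The accepting tuples are the pairs $((T,i),(T,j))$ with $T[i,j]\in F$.

The next lemma states that the two local states determine the global one. Its proof is in Appendix A.

**Lemma 4.3.** Assume Diamond Validity. Let $u,u'\in\Sigma_1^*$ and $v\in\Sigma_2^*$ have shared part $\sigma$.

(a) On $u$, the machine $\mathscr T_1$ reaches a state $(T_\sigma,\operatorname{row}(u))$. On $v$, the machine $\mathscr T_2$ reaches a state $(T_\sigma,\operatorname{col}(v))$. Every row and column of $T_\sigma$ arises in this way.

(b) $q_0\cdot(u\|v)=T_\sigma[\operatorname{row}(u),\operatorname{col}(v)]$.

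(c) $\operatorname{row}(u)=\operatorname{row}(u')$ iff $u\equiv u'$.

The set of entries in row $\operatorname{row}(u)$ is thus the state that the ordinary subset construction reaches on $u$.

The *width* of the cut is the supremum, over all $\sigma$, of the number of rows of $T_\sigma$. A table with at most $k$ rows has at most $|Q|^k$ columns, so there are finitely many such tables. With (b), this gives the following.

**Corollary 4.4.** If a cut satisfies Diamond Validity and has finite width, then $\mathscr T_1$ and $\mathscr T_2$ are finite and implement $L$ over that cut.

To pass from cuts to the whole architecture, we detach one leaf of the join tree at a time. The leaf keeps its machine from the cut. Its neighbor obtains a machine by erasing the leaf's private letters and determinizing. Appendix A gives the details.

**Lemma 4.5 (Gluing).** Given implementations of $L$ over the cuts of all edges of a join tree, one can compute an implementation over $(\Sigma_p)_{p\in\mathcal P}$.

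## 5 Checking Implementability

Diamond Validity can be read off the transitions of $G$. It remains to recognize finite width without building the tables. Fix a cut that satisfies Diamond Validity. We compare two behaviors of the first process against a common behavior of the second.

**Definition 5.1 (Pair Steps).** For matching $u,u'\in\Sigma_1^*$, we write $(q,q')\xrightarrow{u,u'}(r,r')$ if some $v\in\Sigma_2^*$ matches them and satisfies
$$q\cdot(u\|v)=r\quad\text{and}\quad q'\cdot(u'\|v)=r'.$$
We denote this relation on $Q^2$ by $R(u,u')$.

A pair $(q,q)$ is called *diagonal*. We use three properties of pair steps.

- **(P1)** If $u$ matches $u'$ and $x$ matches $x'$, then $R(ux,u'x')$ is $R(u,u')$ followed by $R(x,x')$. To see this, concatenate or split the witnesses $v$.
- **(P2)** $R(u,u)$ takes diagonal pairs only to diagonal pairs.
- **(P3)** For matching $u,u'$, we have $u\not\equiv u'$ iff $R(u,u')$ takes $(q_0,q_0)$ to some non-diagonal pair.

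**Definition 5.2 (Switch Validity).** A *switch* consists of pairwise matching words $u_1,u_2,u_3\in\Sigma_1^*$ and pairs $s_1,s_2,s_3\in Q^2$, with $s_1$ diagonal and $s_3$ non-diagonal, such that
$$s_1\xrightarrow{u_1,u_1}s_1\xrightarrow{u_2,u_1}s_2\xrightarrow{u_3,u_1}s_2\xrightarrow{u_3,u_2}s_3\xrightarrow{u_3,u_3}s_3 .$$
The cut satisfies *Switch Validity* if it has no switch.

In a switch, two copies of the first process repeat $u_1$, execute $u_2$ once, and then repeat $u_3$. One copy switches earlier than the other, and some behavior of the partner makes the difference permanent.

*Example 5.3.* The states of the DFA for $L_{\mathit{race}}$ are $0,\dots,3$ and count the letters of $bac$ found so far. There is a switch with $u_1=u_3=a$, $u_2=ba$ and pairs $(0,0)$, $(2,0)$, $(3,2)$. The partner uses $ca$ in the fourth step and $a$ in the others. ◀

We call a cut *valid* if it satisfies both Diamond Validity and Switch Validity.

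## 6 Soundness

**Theorem 6.1 (Soundness).** If the cuts of all edges of a join tree are valid, then $L$ is implementable. An implementation is computed by the table construction followed by gluing.

By Corollary 4.4 and Lemma 4.5, it suffices to show that a valid cut has finite width. We fix a cut with Diamond Validity and extract a switch from infinite width in two steps.

The first step selects the lexicographically least representative of each row. A subset construction over pair steps shows that these representatives form a regular language. After the private letters are erased, rows correspond to accepting runs of an NFA, and Theorem 3.3 applies.

**Lemma 6.2.** If the width is infinite, there are $\gamma_0,\gamma_1,\gamma_2,\gamma_3\in\Sigma_1^*$, with $\gamma_1,\gamma_2,\gamma_3$ pairwise matching, such that
$$\gamma_0\gamma_1^{i}\gamma_2\gamma_3^{n-i}\not\equiv\gamma_0\gamma_1^{j}\gamma_2\gamma_3^{n-j}\qquad\text{for all }0\le i<j\le n .$$

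These words come from loops in a large auxiliary automaton. The second step passes to idempotent powers to obtain loops on pairs of states of $G$ itself.

**Lemma 6.3.** If words as in Lemma 6.2 exist, the cut has a switch.

Both lemmas are proved in Appendix B. Together they establish Theorem 6.1.

## 7 Completeness

**Theorem 7.1 (Completeness).** If $L$ is implementable, the cut of every edge of a join tree is valid.

*Proof.* Running the automata on each side of the edge in parallel gives an implementation $(A_1,A_2)$ over the cut. Two words that reach the same pair of local states have the same continuations in $L$. Since $G$ is minimal, they reach the same state of $G$.

**Diamond Validity.** For $b\in B$ and $c\in C$, the words $wbc$ and $wcb$ have the same projections. Hence $q_0\cdot wbc=q_0\cdot wcb$. Every state of $G$ has the form $q_0\cdot w$, so the condition holds.

**Switch Validity.** Suppose there is a switch with $s_1=(q,q)$. Choose $w$ with $q_0\cdot w=q$ and put $u_0=\pi_{\Sigma_1}(w)$. Let $n$ be the number of states of $A_1$, and let
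$$x_i=u_0u_1^iu_2u_3^{n-i}\qquad(0\le i\le n).$$
There are $i<j$ such that $x_i$ and $x_j$ reach the same state of $A_1$. The pair $(x_i,x_j)$ factors as
$$(u_0,u_0)\,(u_1,u_1)^i\,(u_2,u_1)\,(u_3,u_1)^{j-i-1}\,(u_3,u_2)\,(u_3,u_3)^{n-j}.$$
By (P1), it takes $(q_0,q_0)$ to $s_3$. So some $v$ satisfies $q_0\cdot(x_i\|v)\ne q_0\cdot(x_j\|v)$. Yet the words of $x_i\|v$ and $x_j\|v$ reach the same pair of local states, a contradiction. ∎

## 8 Complexity

**Theorem 8.1.** Given an acyclic architecture, a distributed alphabet and a DFA, implementability is decidable in polynomial time. For a fixed acyclic architecture the problem is NL-complete, unless one process sees all channels, in which case every regular language is implementable.

*Proof.* Minimize the DFA and compute a join tree, both in polynomial time (see [24] for join trees). By Theorems 6.1 and 7.1, it suffices to test the $|\mathcal P|-1$ cuts. Diamond Validity is checked directly.

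To find a switch, try all admissible $s_1,s_2,s_3$ and run the five pair steps of Definition 5.2 simultaneously. This is a search from $(s_1,s_1,s_2,s_2,s_3)$ to $(s_1,s_2,s_2,s_3,s_3)$ in a graph on $(Q^2)^5$. Each of the ten coordinates is assigned the word $u_i$ that it reads in the definition. There are three kinds of edges:

- apply some $a\in A$ to all coordinates;
- choose $i\in\{1,2,3\}$ and apply some $b\in B$ to the coordinates assigned $u_i$;
- choose one of the five pairs and apply some $c\in C$ to both its coordinates.

A path spells $u_1,u_2,u_3$ and five partner words, all with the same shared part. Conversely, eight such words can be interleaved along their shared part to give a path. By Diamond Validity, the order of the private letters of the two sides is irrelevant. So the search succeeds exactly when a switch exists.

The search stores a constant number of states and runs in NL. Reachability and inequivalence of DFA states are in NL, and NL is closed under complement [14]. The test can therefore be performed in NL on an arbitrary DFA, by restricting to reachable states and comparing states up to equivalence.

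For hardness, suppose no process sees all channels. By Theorem 3.2, there are two channels that no process sees together. Put a letter $b$ on the first and letters $c,0,1$ on the second. For regular $K\subseteq\{0,1\}^*$, the language $bcK$ is implementable iff $K$ is empty, because $bcw$ and $cbw$ have the same projections. Emptiness of DFAs is NL-hard. ∎

The bound concerns the decision only. The implementation itself may be much larger than $G$.

## 9 Undecidability

**Theorem 9.1.** For every cyclic architecture, there is a distributed alphabet over which implementability of a language given by a DFA is undecidable. Over the same alphabet, for each $k\ge2$, it is undecidable whether the language is a union of at most $k$ products.

Fix a deterministic Turing machine $M$ whose sets of accepted and rejected inputs are recursively inseparable. Its tape is infinite to the right. Its initial, accepting and rejecting states are distinct, and it halts in the latter two.

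From an input $\iota$ we compute a DFA for a language $L_\iota$. If $M$ rejects $\iota$, then $L_\iota$ is a union of two products (Lemma 9.3). If $M$ accepts $\iota$, then $L_\iota$ is not implementable (Lemma 9.4). An algorithm for any of the problems in the theorem would thus separate the two sets.

**Channels.** By Theorem 3.2, there are distinct channels $X,Y,Z_1,\dots,Z_m$, with $m\ge1$, of one of two kinds.

- *Cycle case.* In this order, they form a chordless cycle of length at least four. Each consecutive pair is seen by some process, and no process sees more of them than one such pair. We put $\mathcal Z=\{0^m,1^m\}$.
- *Clique case.* They form a minimal clique that no process sees entirely. Each proper subset is seen by some process. We put $\mathcal Z=\{0,1\}^m$.

All other channels carry no letters. For $z\in\mathcal Z$, let $\zeta(z)$ be $1$ if $z=1^m$ and $0$ otherwise. In both cases, some process $p_X$ sees $X$ and enough of the channels $Z_j$ for the corresponding bits $z_j$ to determine $\zeta(z)$. The same holds for $Y$ and some process $p_Y$.

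**Snapshots.** We make $M$ reversible by recording its history, as in [5]. A *snapshot* of length $n$ is a word with two tracks, over a fixed alphabet $\Delta$. The first track holds $n$ tape cells, exactly one of them marked with a state. The second holds a sequence of transition names followed by blanks.

We write $x\vdash y$ if $y$ results from $x$ by applying the transition of $M$ and writing its name on the first blank of the second track. The length stays the same, so the step requires room on both tracks. A snapshot has at most one predecessor, because the last recorded transition determines how to undo the step.

A snapshot is *initial* if it holds the start configuration for $\iota$, padded with blanks, and an empty history. Initial snapshots have no predecessor. A snapshot is *accepting* if its state is accepting.

Let $H$ be the set of pairs $(x,y)$ of snapshots of equal length such that

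1. $x=y$, or
2. $x\vdash y$, or
3. $x$ is accepting and $y$ is initial.

Pairs of the third kind are called *marked*. No marked pair is of the first or second kind. As a language over $\Delta\times\Delta$, the set $H$ is regular, effectively in $\iota$.

**The language.** Channels $X$ and $Y$ each carry a copy of $\Delta\cup\{\#\}$, and each $Z_j$ carries a copy of $\{0,1\}$. Superscripts indicate the channel. For $(x,y)\in H$ of length $n$ and $z\in\mathcal Z$, define the *block*
$$\langle x,y,z\rangle=x_1^Xy_1^Y\cdots x_n^Xy_n^Y\;\#^X\#^Y\;z_1^{Z_1}\cdots z_m^{Z_m}.$$
Its projection onto $\Sigma_p$ depends only on those of $x,y,z_1,\dots,z_m$ whose channels $p$ sees. Its *weight* is $\zeta(z)$ if $(x,y)$ is marked, and $0$ otherwise.

Let $K$ be the regular language of concatenations of blocks. Let $\omega:K\to\mathbb Z_2$ be the sum of the weights. Let $\widehat K$ be the product of the languages $\pi_p(K)$.

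**Lemma 9.2.** Each $w\in\widehat K$ has the same projections as exactly one word of $K$, whose weight we denote by $\omega(w)$. A DFA for
$$L_\iota=\{w\in\widehat K\mid\omega(w)=0\}$$
is computable from $\iota$.

The proof is in Appendix C.

**Lemma 9.3.** If $M$ rejects $\iota$, then $L_\iota$ is a union of two products.

*Proof.* Let $O$ be the set of snapshots reachable from initial ones, and let $\chi$ be its indicator function. The run on $\iota$ is finite, so $O$ consists of finitely many words followed by arbitrary blank padding. Hence $O$ is regular. It contains no accepting snapshot.

If $x\vdash y$, then $\chi(x)=\chi(y)$. Indeed, $x\in O$ implies $y\in O$. If $y\in O$, then $y$ is not initial, so its unique predecessor $x$ is in $O$. For a marked pair, $\chi(x)=0$ and $\chi(y)=1$. Modulo 2, the weight of every block is therefore
$$\chi(x)\zeta(z)+\chi(y)\zeta(z).$$
A DFA over $\Sigma_{p_X}$ can compute the sum $\omega_X$ of the first terms, and a DFA over $\Sigma_{p_Y}$ the sum $\omega_Y$ of the second terms. For each $\beta\in\{0,1\}$, the words of $\widehat K$ with $\omega_X=\omega_Y=\beta$ form a product. These two products have union $L_\iota$. ∎

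**Lemma 9.4.** If $M$ accepts $\iota$, then $L_\iota$ is not implementable.

*Proof.* We first build a formal product of blocks and inverse blocks that has odd weight and cancels for every process. We then remove the inverses.

*A cycle in $H$.* Let $c_0\vdash\dots\vdash c_t$ be the accepting run, written with sufficiently long snapshots, and put $c_{t+1}=c_0$. In the free group on $H$, let
$$\kappa=\prod_{i=0}^{t}(c_i,c_i)\,(c_i,c_{i+1})^{-1}.$$
Exactly one factor, the last, is marked. Replacing every pair by its first component gives $\prod_i c_ic_i^{-1}=1$. Replacing every pair by its second component gives $\prod_i c_ic_{i+1}^{-1}=c_0c_{t+1}^{-1}=1$.

*Hiding the bits.* We need a word $\theta$ in the free group on $\mathcal Z$ with two properties. It contains $1^m$ exactly once. Moreover, for every process that sees both $X$ and $Y$, it becomes trivial when each $z$ is restricted to the bits that this process sees.

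In the cycle case, such a process sees no $Z_j$, and we take $\theta=(1^m)(0^m)^{-1}$.

In the clique case, such a process misses some $Z_j$. Let $\theta_1=(1)(0)^{-1}$ and $\theta_{j+1}=\theta_j[1]\,\theta_j[0]^{-1}$, where $[\beta]$ appends the bit $\beta$ to every generator. Forgetting the last bit makes $\theta_j[1]$ and $\theta_j[0]$ equal. Forgetting an earlier bit makes both trivial, by induction. So $\theta=\theta_m$ has both properties.

*Combining the two.* Let $\kappa[z]$ be $\kappa$ with each $(x,y)$ replaced by $\langle x,y,z\rangle$. Let $\Omega$ be $\theta$ with each $z$ replaced by $\kappa[z]$. This is a word in the free group on a finite set $\mathcal B$ of blocks. Exactly one of its factors has weight 1.

For every process $p$, the word $\Omega$ becomes trivial when blocks with equal $p$-projections are identified. If $p$ misses $X$ or $Y$, each $\kappa[z]$ becomes trivial. Otherwise the image of $\kappa[z]$ depends only on the bits of $z$ that $p$ sees, and the second property of $\theta$ applies.

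*Removing the inverses.* Suppose a synchronized product accepts $L_\iota$. For $w\in\mathcal B^*$, let $h_p(w)$ be the transformation that $\pi_p(w)$ induces on the states of $A_p$. The map
$$h(w)=\big((h_p(w))_{p\in\mathcal P},\,\omega(w)\big)$$
is a morphism from $\mathcal B^*$ onto a finite monoid $N$. Choose an idempotent $e$ in the minimal ideal of $N$. Then $eNe$ is a group with identity $e$, a standard fact about finite monoids [22]. Define $g(b)=e\,h(b)\,e$ for $b\in\mathcal B$, and extend $g$ to a morphism from the free group on $\mathcal B$ to $eNe$.

Each coordinate projection maps $eNe$ onto a group, and the $p$-coordinate of $g(b)$ depends only on $\pi_p(b)$. Hence $g(\Omega)$ and $e$ have the same $p$-coordinate for every $p$. The last coordinate of $e$ is $0$, since $e$ is idempotent. The last coordinate of $g(b)$ is thus $\omega(b)$, and that of $g(\Omega)$ is $1$.

Both elements lie in $N$, so $e=h(w)$ and $g(\Omega)=h(w')$ for some $w,w'\in\mathcal B^*\subseteq K$. These words reach the same tuple of local states. But $w\in L_\iota$ and $w'\notin L_\iota$, a contradiction. ∎

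This proves Theorem 9.1.

A product of transition systems has no acceptance condition. With several initial tuples, its behaviors form a finite union of products of *prefix-closed* regular languages. Adding end markers to the reduction covers this model as well (Appendix C).

**Corollary 9.5.** For every cyclic architecture, it is undecidable whether a prefix-closed regular language is a finite union of products of prefix-closed regular languages.

## 10 Discussion

**Where the boundary lies.** Every architecture with two processes is acyclic. One with three processes is cyclic exactly when each pair shares a channel hidden from the third. If each channel is seen by at most two processes, as with rendezvous communication, implementability is decidable exactly when the graph of communicating pairs is a forest.

**The number of products.** Whether one product suffices is decidable for every architecture. The bound $k\ge2$ in Theorem 9.1 is therefore optimal. It also shows that the result of [7] for a given $k$ does not extend to three processes.

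**Scope.** The input DFA describes all interleavings of the specification, whereas a global type lists only representatives. Definition 3.1 requires language equality and does not include deadlock freedom. For the prefix-closed variant, Corollary 9.5 settles the general problem, but we do not classify the acyclic architectures.

## 11 Related Work

The closest work is that of Berstel, Boasson and Latteux [7], whose mixing products are our products over a cut. Zielonka [26] proved that every regular language closed under commutation of independent letters is implementable if synchronizing processes may read each other's states. Synchronized products forbid this exchange. Their synthesis from global transition systems is studied in [8, 21, 23].

The presentation of §4–§7 follows Li, Stutz, Wies and Zufferey [16]: a canonical subset-based candidate, two local validity conditions, and a proof that any implementation forces those conditions. Their candidate is always finite, and their conditions decide whether it is correct. Under Diamond Validity ours is always correct, and Switch Validity decides whether it is finite. Later work on global protocols treats other networks [17] and synchronous communication [12, 15]. To our knowledge, it does not address global acceptance.

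Deciding finite index through regular sets of representatives is a known technique for recognizability of automatic relations [19]. Characterizations by small patterns, with NL algorithms, appear in [3, 6]. Our argument in §6 is in this tradition. Here the index may be infinite overall and must be bounded separately for each shared word. Join trees and their local-to-global properties come from database theory [4].

The weight in §9 is a restriction of the generalized inner product [1] from number-on-the-forehead communication complexity [9]. Regular partitions of Turing machine configuration graphs underlie the undecidability results of Barceló, Figueira and Morvan [2] and of Cuvelier and Morvan [11], and Lemma 9.3 uses such a partition. The cancellation argument of Lemma 9.4 is what excludes every finite number of products at once. Bounded multiparty communication complexity of languages under arbitrary partitions of the input positions is a different question, studied in [10]. Decomposing a relation along disjoint groups of variables is studied in [18].

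## A Additional Material for §4

*Proof of Lemma 4.3.* In $\operatorname{tab}(S)$, the entry in row $[i,f]$ and column $[j,g]$ is $S[i,j]\cdot f\cdot g$. Diamond Validity makes $M_B$ and $M_C$ commute. Applying $b\in B$ to row $[i,f]$ therefore gives row $[i,fb]$. Since the rows of a table are distinct, the $b$-transition exists and is unique. Likewise, $c\in C$ takes column $[j,g]$ to column $[j,gc]$. Here we identify words with the transformations they induce.

We prove (a) and (b) by induction on $\sigma$. For $\sigma=\varepsilon$, the words $u\in B^*$ and $v\in C^*$ lead to row $[1,u]$ and column $[1,v]$ of $T_\varepsilon$. The entry there is $q_0\cdot uv$, as required. All rows and columns arise, since all elements of $M_B$ and $M_C$ are induced by words.

For shared part $\sigma a$, write $u=\bar u\,a\,\beta$ and $v=\bar v\,a\,\gamma$ with $\beta\in B^*$ and $\gamma\in C^*$. The machines reach row $[\operatorname{row}(\bar u),\beta]$ and column $[\operatorname{col}(\bar v),\gamma]$ of $T_{\sigma a}$. The entry there is
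$$T_\sigma[\operatorname{row}(\bar u),\operatorname{col}(\bar v)]\cdot a\beta\gamma=\big(q_0\cdot(\bar u\|\bar v)\big)\cdot a\beta\gamma=q_0\cdot(u\|v).$$
All rows and columns arise as $\bar u,\bar v,\beta,\gamma$ vary.

For (c), parts (a) and (b) show that $u\equiv u'$ iff their rows agree in every column. The rows of a table are distinct, so this means $\operatorname{row}(u)=\operatorname{row}(u')$. ∎

*Proof of Lemma 4.5.* We use induction on $|\mathcal P|$. A single process can run $G$ itself.

Otherwise, let $p$ be a leaf with neighbor $p'$, and let $\Sigma'=\bigcup_{o\ne p}\Sigma_o$. The join tree property gives $\Sigma_p\cap\Sigma'\subseteq\Sigma_{p'}$. Merge $p$ and $p'$ into one process with alphabet $\Sigma_p\cup\Sigma_{p'}$. Contracting their edge gives a join tree whose cuts are the remaining original cuts. By induction, $L$ is effectively a finite union of products over the merged architecture.

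Let $(A_p,A')$ be the given implementation over the cut $(\Sigma_p,\Sigma')$. For a state $d$ of $A_p$, let $K_d\subseteq\Sigma_p^*$ be the set of words that reach $d$, and put
$$L_d=\pi_{\Sigma'}\big(L\cap\pi_p^{-1}(K_d)\big).$$
Then
$$w\in L\iff\text{for some }d,\ \ \pi_p(w)\in K_d\text{ and }\pi_{\Sigma'}(w)\in L_d.\tag{1}$$
The forward implication is immediate. For the converse, some $w'\in L$ has the same $\Sigma'$-projection as $w$ and reaches the same state of $A_p$. So $(A_p,A')$ accepts $w$ as well.

By (1), it remains to write $L_d$ as a finite union of products over the processes other than $p$. The language $L\cap\pi_p^{-1}(K_d)$ is a finite union of products over the merged architecture, because the added constraint concerns only the merged process.

Consider one such product. Let $J\subseteq(\Sigma_p\cup\Sigma_{p'})^*$ be its factor for the merged process, and $J_o$ its other factors. We claim that its projection onto $\Sigma'$ is the product of $\pi_{p'}(J)$ and the $J_o$.

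One inclusion is clear. For the other, let $v\in\Sigma'^*$ lie in the latter product, and choose $u\in J$ with $\pi_{p'}(u)=\pi_{p'}(v)$. Since $(\Sigma_p\cup\Sigma_{p'})\cap\Sigma'=\Sigma_{p'}$, some word over $\Sigma$ has projections $u$ and $v$. That word lies in the original product, which proves the claim.

Projection commutes with union, and a DFA for $\pi_{p'}(J)$ is obtained by erasure and subset construction. All steps are therefore effective. ∎

## B Additional Material for §6

*Proof of Lemma 6.2.* Choose a word $\beta_f\in B^*$ inducing each $f\in M_B$. Let $\Gamma=(A\cup\{\triangleright\})\times M_B$, where $\triangleright$ is a new symbol, and order $\Gamma$ totally. A *code* is a word
$$(\triangleright,f_0)(a_1,f_1)\cdots(a_n,f_n)\qquad\text{with }a_1,\dots,a_n\in A.$$
It denotes $\beta_{f_0}a_1\beta_{f_1}\cdots a_n\beta_{f_n}$, and we extend matching and $\equiv$ to codes accordingly. Every word of $\Sigma_1^*$ is equivalent to one denoted by a code.

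Call a code *least* if no equivalent code is lexicographically smaller. By Lemma 4.3, the least codes with shared part $\sigma$ correspond bijectively to the rows of $T_\sigma$.

The least codes form a regular language. By (P1), a DFA reading two matching codes in parallel can maintain the subset of $Q^2$ reachable from $(q_0,q_0)$ by pair steps. By (P3), the codes are equivalent iff the final subset contains only diagonal pairs. Matching and lexicographic comparison are also regular. Projection and complementation then give a DFA $D$ for the least codes. We let each state of $D$ also record the last letter read.

Replace each label $(a,f)$ of $D$ by $a$, and trim the resulting NFA. Distinct codes have distinct state sequences in $D$. So the number of accepting runs of the NFA on $\triangleright\sigma$ is the number of rows of $T_\sigma$. By assumption, this number is unbounded.

Theorem 3.3 gives states $d\ne d'$ and three paths with the same label. This label does not contain $\triangleright$, since it labels a loop and accepted words contain $\triangleright$ only once. Lifting the paths to $D$ gives $\gamma_1,\gamma_2,\gamma_3\in\Gamma^*$, of equal length and with the same shared part, such that
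$$d\cdot\gamma_1=d,\qquad d\cdot\gamma_2=d',\qquad d'\cdot\gamma_3=d'.$$
Let $\gamma_0$ lead from the initial state to $d$, and let $\gamma_4$ lead from $d'$ to a final state.

For fixed $n$, the codes $\gamma_0\gamma_1^i\gamma_2\gamma_3^{n-i}\gamma_4$ are least and match each other. They are also distinct. For $i<j$, after $\gamma_0$ and $i+1$ further factors, the $i$-th code has reached $d'$ and the $j$-th is still in $d$. Distinct least codes are inequivalent.

By (P1)–(P3), appending a common suffix preserves equivalence. The codes therefore remain inequivalent when $\gamma_4$ is removed. The words denoted by $\gamma_0,\dots,\gamma_3$ are as required. ∎

*Proof of Lemma 6.3.* The relations on $Q^2$ form a finite monoid under composition, which we write from left to right. Choose $k\ge1$ such that
$$E_1=R(\gamma_1,\gamma_1)^k,\qquad E_2=R(\gamma_3,\gamma_1)^k,\qquad E_3=R(\gamma_3,\gamma_3)^k$$
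are all idempotent. Put $y_1=\gamma_1^k$, $y_2=\gamma_2\gamma_3^{k-1}$ and $y_3=\gamma_3^k$. These words match each other.

The hypothesis, with $i=k$, $j=3k$ and $n=5k-1$, gives
$$\gamma_0\,y_1y_2y_3y_3y_3\not\equiv\gamma_0\,y_1y_1y_1y_2y_3 .$$
By (P1) and (P3), there is a path from $(q_0,q_0)$ to a non-diagonal pair through
$$R(\gamma_0,\gamma_0)\;E_1\;R(y_2,y_1)\;E_2\;R(y_3,y_2)\;E_3 .$$

Let $E$ be an idempotent relation on a finite set, and let $(s,t)\in E$. Then some $m$ satisfies $(s,m),(m,m),(m,t)\in E$. Indeed, $(s,t)$ lies in every positive power of $E$, and a long enough path repeats an intermediate element.

Apply this to the three steps $E_i$ of our path, and call the resulting elements $s_1,s_2,s_3$. Then $(s_i,s_i)\in E_i$ for each $i$, and
$$(s_1,s_2)\in E_1\,R(y_2,y_1)\,E_2,\qquad (s_2,s_3)\in E_2\,R(y_3,y_2)\,E_3 .$$
By (P2), $s_1$ is diagonal. Also by (P2), $s_3$ is not diagonal, because $E_3$ takes it to a non-diagonal pair.

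Finally, put $u_1=y_1^3$, $u_2=y_1y_2y_3$ and $u_3=y_3^3$. These words match each other, and (P1) gives
$$R(u_1,u_1)=E_1,\qquad R(u_3,u_1)=E_2,\qquad R(u_3,u_3)=E_3,$$
$$R(u_2,u_1)=E_1\,R(y_2,y_1)\,E_2,\qquad R(u_3,u_2)=E_2\,R(y_3,y_2)\,E_3 .$$
So $u_1,u_2,u_3$ and $s_1,s_2,s_3$ form a switch. ∎

## C Additional Material for §9

In both cases of the construction, any two consecutive channels in the cyclic order $X,Y,Z_1,\dots,Z_m$ are seen by a common process. A *closing letter* is $\#^X$, $\#^Y$, or any letter on a channel $Z_j$. Each block has exactly one closing letter on each of these channels. Processes with an empty alphabet impose no constraint, and we ignore them.

*Proof of Lemma 9.2.* Let $w\in\widehat K$. For each $p$, choose $w_p\in K$ with $\pi_p(w_p)=\pi_p(w)$. The number of blocks of $w_p$ equals the number of closing letters of $w$ on any one of the chosen channels that $p$ sees. Since consecutive channels have a common process, this number is the same for all processes. Call it $\ell$.

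The projections of $w$ onto the individual channels determine triples $(x^i,y^i,z^i)$ for $1\le i\le\ell$. The $i$-th block of $w_p$ agrees with the $i$-th triple on the channels that $p$ sees. Some process sees $X$ and $Y$, so $(x^i,y^i)\in H$. In the cycle case, each pair $Z_j,Z_{j+1}$ is seen by some process, so all bits of $z^i$ agree. In either case $z^i\in\mathcal Z$.

The concatenation of the blocks $\langle x^i,y^i,z^i\rangle$ is thus a word of $K$ with the same projections as $w$. It is the only one, since the projections determine the triples.

The language $\widehat K$ is effectively regular, so it remains to compute $\omega$ on $\widehat K$ with finite memory. For two channels with a common process, the closing letters alternate. Hence, in any prefix of a word of $\widehat K$, the numbers of closing letters on any two of the chosen channels differ by at most $m+1$.

Associate a bit with each closing letter. On $X$, it says whether the snapshot just read is accepting. On $Y$, it says whether the snapshot just read is initial. On $Z_j$, it is the letter itself. The weight of a block is the product of its $m+2$ bits.

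An automaton computes these bits and stores them in one bounded queue per channel. Whenever all queues are nonempty, it removes their first bits and adds the product to a counter modulo 2. Intersecting with $\widehat K$ gives a DFA for $L_\iota$. ∎

*Proof of Corollary 9.5.* Add an end letter $\dashv^T$ to each chosen channel $T$. Put
$$\eta={\dashv^Y}\,{\dashv^{Z_1}}\cdots{\dashv^{Z_m}}\,{\dashv^X}.$$
Let $P$ be the product of the prefix closures of the languages $\pi_p(K\eta)$.

Suppose $w\in P$ contains $\dashv^X$. Consecutive letters of $\eta$ have a common process, so $w$ contains all end letters, in the order of $\eta$. Each end letter is last on its channel, so $\dashv^X$ is the last letter of $w$. Moreover, each $\pi_p(w)$ lies in $\pi_p(K\eta)$. Erasing the end letters therefore gives a word $\bar w\in\widehat K$. Define
$$L'_\iota=\{w\in P\mid w\text{ does not contain }{\dashv^X},\text{ or }\bar w\in L_\iota\}.$$
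This language is effectively regular and prefix-closed.

If $M$ rejects $\iota$, then $L'_\iota$ is the union of three products of prefix-closed regular languages. The first restricts $P$ by forbidding $\dashv^X$. The other two are indexed by $\beta\in\{0,1\}$ and use the sums from Lemma 9.3. They restrict $P$ so that $p_X$ permits $\dashv^X$ only when $\omega_X=\beta$, and $p_Y$ permits $\dashv^Y$ only when $\omega_Y=\beta$. Each of these processes has read all its block letters before any of its end letters, so its sum is final at that point.

If $M$ accepts $\iota$, suppose a synchronized product accepts $L'_\iota$. The argument of Lemma 9.4, applied to its automata, gives $w,w'\in K$ that reach the same local states and have weights $0$ and $1$. Then $w\eta\in L'_\iota$ and $w'\eta\notin L'_\iota$ also reach the same local states, a contradiction. So $L'_\iota$ is not a finite union of products at all.

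The corollary follows from the inseparability of the accepted and rejected inputs of $M$. ∎
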